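\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Wasserstein stability estimates for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 82C40, 82D10, 35B35}

\begin{abstract}
We determine the modulus of continuity of the Vlasov-Poisson flow among solutions with bounded density, in every Wasserstein distance $W_p$, $1\le p\le\infty$, and every dimension $d\ge2$. A small initial error $\delta$ is amplified by at most $\exp(C|\log\delta|^{1/2}\int\norm{\rho}_\infty^{1/2}\,dt)$, which sharpens an estimate of Iacobelli and Junn\'e. A loss of this order in $\delta$ does occur, and for $d\ge3$ it occurs for smooth, uniformly bounded solutions. In the plane, however, the stability is Lipschitz as soon as one of the two distribution functions belongs to $L^q$ with $q>2$, and the exponent $2$ is sharp. The planar estimate also yields uniqueness when $\norm{\rho}_{L^r}$ grows like $r^2$.
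\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
Dobrushin \cite{Dob} showed that solutions of a Vlasov equation with Lipschitz force depend on their data in a Lipschitz way for the Wasserstein distance. For the Coulomb force this remains true in dimension one \cite{Hauray}. In higher dimension a bounded density only generates a log-Lipschitz field, and Loeper's $W_2$ estimate \cite{Loeper} gives H\"older dependence, with an exponent that decays in time.

Miot \cite{Miot} and Holding and Miot \cite{HM} did better in $W_1$ by using that the characteristics solve a second order equation. Iacobelli \cite{Iac} obtained the corresponding $W_2$ estimate with her kinetic Wasserstein distance, and Iacobelli and Junn\'e \cite[Theorem 1.11]{IJ} extended it to $1<p<\infty$. Up to a logarithmic prefactor, their theorem says that an initial $W_p$ distance $\delta$ becomes at most
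\begin{equation}\label{eq:old}
\delta\exp\Big(C_p\sqrt{|\log\delta|}\int_0^tA(s)\,ds\Big),
\end{equation}
where $A\ge1$ bounds the two densities. Densities in Yudovich spaces were treated by Crippa, Inversi, Saffirio and Stefani \cite{CISS} for $p=1$, and by Junn\'e and Rege \cite{JR} for $1\le p<\infty$; in the bounded case the modulus in $\delta$ is again that of \eqref{eq:old}. Huang, Wu and Xiong \cite{HWX} recently proved non-uniqueness in dimension three. Their densities are necessarily unbounded, so their theorem does not decide whether \eqref{eq:old} can be improved.

This paper answers that question. We first replace $A$ by $\sqrt A$ and cover the whole range $1\le p\le\infty$. We then show that in the plane the loss in $\delta$ disappears altogether when one initial datum is bounded. Finally, we construct solutions showing that in dimension $d\ge3$, or in the plane without an integrability assumption on the data, the loss is real.

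\subsection{Definitions and main results}
Let $d\ge2$, and let $\X$ be $\T^d$ or $\R^d$. On the torus, $|x|$ is the distance to the origin.

\begin{definition}
For probability measures $\mu,\nu$ on $\X\times\R^d$ and $1\le p\le\infty$, let $W_p(\mu,\nu)$ be the infimum, over their couplings $\pi$, of the $L^p(\pi)$-norm of $(|x-y|^p+|v-w|^p)^{1/p}$. For $p=\infty$ this quantity is read as $\max\{|x-y|,|v-w|\}$.
\end{definition}

The Vlasov-Poisson system is
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho_f,\qquad\rho_f=\int_{\R^d}f\,dv.
\end{equation}
On $\R^d$ the kernel is $K(z)=-\sigma z/(|\mathbb S^{d-1}||z|^d)$, with $\sigma=1$ for gravitation and $\sigma=-1$ for electrostatics. On $\T^d$ it is the periodic Coulomb kernel, which is smooth away from $0$ and differs from the previous one by a smooth function near $0$. All our results hold for both signs and both domains.

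\begin{definition}
A \emph{weak solution} on $[0,T]$ is a narrowly continuous curve of probability measures with $\rho_f\in L^1(0,T;L^{2d}(\X))$ which solves \eqref{eq:VP} in the sense of distributions.
\end{definition}

Given two weak solutions, we write $W_p(t):=W_p(f_1(t),f_2(t))$ and assume $W_p(0)<\infty$. For $2d\le r\le\infty$ we consider the hypothesis
\begin{equation}\tag{H$_r$}\label{H}
\max\big\{1,\norm{\rho_{f_1}(t)}_{L^r},\norm{\rho_{f_2}(t)}_{L^r}\big\}\le A(t),\qquad A\in L^1(0,T).
\end{equation}
The hypothesis of \cite{IJ} is (H$_\infty$). By interpolation it implies every \eqref{H} with the same $A$.

The field of a weak solution belongs to $L^1_tL^\infty_x$. The superposition principle \cite[Section 3]{AC} states that a narrowly continuous probability solution $\mu_t$ of a continuity equation with velocity $b$, such that $\iint|b|/(1+|z|)\,d\mu_t\,dt<\infty$, is the law at time $t$ of a random integral curve of $b$. Gluing along an optimal coupling of the data, we obtain random characteristics $(X_i,V_i)$ with laws $f_i(t)$ on one probability space. Set
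\[
\xi=X_1-X_2,\qquad\eta=V_1-V_2.
\]
On the torus, $\xi$ is the continuous lift with shortest initial value. If $\norm\cdot_p$ is the $L^p$-norm of random variables, then
\begin{equation}\label{eq:coupling}
\norm{\xi(0)}_p\le W_p(0),\qquad\norm{\eta(0)}_p\le W_p(0),\qquad W_p(t)\le\norm{\xi(t)}_p+\norm{\eta(t)}_p.
\end{equation}
In Sections 1--3, constants $C$ depend only on $d$, and on $q$ when it appears. They do not depend on $p$ or $r$.

\medskip
\noindent{\bf (1) Two estimates for the difference of the forces.}
The first one is elementary.

\begin{proposition}\label{prop:log}
Assume \eqref{H} with $r<\infty$. Then $\norm{\dot\eta}_p\le CA\,(r\norm\xi_p+e^{-r})$ for $1\le p\le\infty$.
\end{proposition}

The second one is the main new tool. In the plane, the term responsible for the factor $r$ is a time derivative.

\begin{proposition}\label{prop:plane}
Let $d=2$, $1\le p\le\infty$, $2<q\le\infty$ and $\max\{4,2/(1-2/q)\}\le r\le\infty$. Assume \eqref{H} with $A$ finite at every time, and let $M\ge e$ satisfy $\norm{f_1(t)}_{L^q}\le M$ on $[0,T]$. Then there are random variables $N(t)$ such that $\norm N_p\le C\sqrt A\,\norm\xi_p$ and, for $t_0<t_1$,
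\[
\norm{(\eta-N)(t_1)-(\eta-N)(t_0)}_p\le C\int_{t_0}^{t_1}\Big(A\log M\,\norm\xi_p+\sqrt A\,\norm\eta_p+Ae^{-r}\Big)\,dt.
\]
\end{proposition}

\noindent{\bf (2) Stability in every dimension.}

\begin{theorem}\label{thm:upper}
Let $1\le p\le\infty$, $W_p(0)\le\delta$ with $0<\delta\le e^{-2d}$, and assume \eqref{H} for $r=|\log\delta|$. Then, for every $C^1$ function $w\ge1$,
\begin{equation}\label{eq:upper}
W_p(t)\le Cw(0)\sqrt r\,\delta\exp\int_0^t\Big[C\sqrt r\Big(w+\frac Aw\Big)+\frac{|\dot w|}w\Big]ds.
\end{equation}
In particular, if $t>0$ and $\delta\le\delta_0(d,A,t)$, then
\begin{equation}\label{eq:upper2}
W_p(t)\le\delta\exp\Big(C\sqrt{|\log\delta|}\int_0^t\sqrt{A(s)}\,ds\Big).
\end{equation}
\end{theorem}

The choice $w=1$ gives back \eqref{eq:old}. If $A$ is $C^1$, one can take $w=\sqrt A$.

\medskip
\noindent{\bf (3) Lipschitz stability in the plane.}

\begin{theorem}\label{thm:plane}
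Under the assumptions of Proposition \ref{prop:plane}, let $\lambda=\big(\frac{\log M}t\int_0^tA\big)^{1/2}$. Then
\begin{equation}\label{eq:plane}
W_p(t)\le C\big(\lambda+A(0)+A(t)\big)\,e^{C\lambda t}\,\big(W_p(0)+e^{-r}\big).
\end{equation}
In particular, if $d=2$, both densities are bounded by a constant $A\ge1$, and $\norm{f_1(0)}_{L^q}\le M$ for some $q>2$, then for all $1\le p\le\infty$,
\begin{equation}\label{eq:lip}
W_p(t)\le CA\sqrt{\log M}\;e^{Ct\sqrt{A\log M}}\;W_p(0).
\end{equation}
\end{theorem}

No regularity is required, and $f_2$ may be a measure. The two solutions stay close up to times of order $|\log\delta|$, instead of $\sqrt{|\log\delta|}$ in \cite{Iac,IJ}.

\begin{corollary}\label{cor:unique}
Let $d=2$, and let $f_1,f_2$ be weak solutions with the same datum. Suppose that $\sup_t\norm{f_1(t)}_{L^q}<\infty$ for some $q>2$, and that $\sup_t\norm{\rho_{f_i}(t)}_{L^r}\le\Theta(r)$ for $i=1,2$ and all finite $r$, where $\Theta\ge1$ is nondecreasing and
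\[
\int_1^\infty\frac{dr}{\sqrt{\Theta(r)}}=\infty.
\]
Then $f_1=f_2$. In particular, a datum $f_0\in L^\infty$ with $\iint e^{c|v|}f_0<\infty$ for some $c>0$ has at most one bounded weak solution.
\end{corollary}

The criteria of \cite{Miot,CISS,JR} require $\int^\infty dr/\sqrt{r\Theta(r)}=\infty$, and in the plane Miot's moment condition corresponds to Gaussian tails. A separate study of planar uniqueness is announced, without a statement, in \cite[Remark 1.4]{HWX}.

\medskip
\noindent{\bf (4) Optimality.}

\begin{theorem}\label{thm:lower}
There is $c=c(d)>0$ with the following property. In each of the two cases below, for every $1\le p\le\infty$ and every small enough $\delta$, there are compactly supported solutions $f_1,f_2$ on $[0,T]$ satisfying {\rm(H$_\infty$)} and $W_p(0)\le\delta$, such that, with $r=|\log\delta|$,
\begin{equation}\label{eq:lower}
W_p(t)\ge c\sqrt{rA(t)}\;\delta\exp\Big(c\sqrt r\int_0^t\sqrt A\,ds\Big)\qquad\text{whenever}\quad c\sqrt r\int_0^t\sqrt A\,ds\ge1.
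\end{equation}
\begin{enumerate}
\item[(a)] Let $d\ge3$. Fix any $T>0$ and any smooth $a\ge2$ on $[0,T]$, and let $A=\mu a$, where $\mu\ge1$ and $\int_0^T\sqrt A\le c\sqrt r$. The solutions are smooth, bounded by $C\mu$, and supported in a fixed compact set. This set, $C$, and the smallness of $\delta$ depend only on $d,T,a$.
\item[(b)] Let $d=2$, and let $A$ and $T$ be suitable absolute constants. The solutions are bounded in $L^q$ uniformly in $\delta$ for every $q<2$. Moreover $\norm{f_i}_{L^2}\le C|\log\delta|$ and $\norm{f_i}_{L^\infty}\le1/\delta$.
\end{enumerate}
\end{theorem}

For $d\ge3$, \eqref{eq:lower} matches \eqref{eq:upper} with $w=\sqrt A$ in its dependence on $\delta$, on $t$ and on the density. The restriction $\int\sqrt A\le c\sqrt r$ is, up to the constant, the range in which \eqref{eq:upper} is small. Part (b) shows that the dependence on $\delta$ in Theorem \ref{thm:upper} is also optimal in the plane. It also shows that \eqref{eq:lip} is false for every $q\le2$, and that the factor $\sqrt{\log M}$ in its exponent cannot be improved.

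\begin{remark}
By \eqref{eq:lower}, the prefactor $\sqrt r$ in \eqref{eq:upper} is needed. It agrees with the one in \cite{JR}. Accordingly, for $p>2$ the inner logarithm in the arXiv version of \cite[Theorem 1.11]{IJ} should carry the exponent $p/2$.

We do not determine the best constants in the exponents. The planar example is built for one constant $A$ and one time interval, and we do not know whether Corollary \ref{cor:unique} is sharp.
\end{remark}

Proposition \ref{prop:log} uses the usual truncation of the kernel, and the weight $\sqrt r$ on positions comes from \cite{LP,Iac}. The corrector $N$ is a normal form in the spirit of Shatah \cite{Shatah}; integrating the force in time along fast encounters is a classical idea in this subject \cite{Pfaff}. The hyperbolic point in Theorem \ref{thm:lower} is a kinetic version of the example of Bahouri and Chemin \cite{BC}. Fast beams acting on slow packets appear in \cite{HWX}, which is the closest construction to part (a).

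\section{Estimates for the difference of the forces}

\subsection{Proof of the logarithmic estimate}
Put $\eps=e^{-r}$, so that $\eps=0$ if $r=\infty$. In this section, primes denote an independent copy of the random characteristics, and $\EE'$ is the expectation over that copy. Let
\[
z=X_1-X_1',\qquad u=V_1-V_1',\qquad\zeta=\xi-\xi'.
\]
Then $z-\zeta=X_2-X_2'$, and
\begin{equation}\label{eq:eta}
\dot\eta=\EE'[K(z)-K(z-\zeta)].
\end{equation}
We use Schur's test in the following form. If $k\ge0$ is symmetric under the exchange of the two copies and $\EE'k\le B$ almost surely, then $\norm{\EE'[k\,(|g|+|g'|)]}_p\le2B\norm g_p$ for $1\le p\le\infty$.

By H\"older's inequality, for positive $s\ge\eps$,
\begin{equation}\label{eq:morrey}
\sup_x\int_{|x-y|<s}\frac{\rho_{f_i}(y)}{|x-y|^{d-1}}\,dy\le CAs^{1-d/r}\le CAs.
\end{equation}
For $\eps\le s\le1/8$, summing over dyadic annuli gives
\begin{equation}\label{eq:logsum}
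\EE'(s+|X_i-X_i'|)^{-d}\le CA|\log s|.
\end{equation}
Suppose that a kernel $H$ satisfies $|H|\le C(s+|z|)^{1-d}$ and $|\nabla H|\le C(s+|z|)^{-d}$. Using the gradient bound if $2|\zeta|\le s+|z|$, and the bound on $H$ otherwise, we find
\[
|H(z)-H(z-\zeta)|\le C|\zeta|\big((s+|z|)^{-d}+(s+|z-\zeta|)^{-d}\big).
\]
Schur's test and \eqref{eq:logsum} then give
\begin{equation}\label{eq:far}
\norm{\EE'[H(z)-H(z-\zeta)]}_p\le CA|\log s|\,\norm\xi_p.
\end{equation}
Let $\chi_s(z)$ be a standard smooth cutoff, equal to $1$ for $|z|\le s/2$ and to $0$ for $|z|\ge s$.

\begin{proof}[Proof of Proposition \ref{prop:log}]
In \eqref{eq:eta}, the kernel $\chi_\eps K$ contributes at most $CA\eps$ by \eqref{eq:morrey}. The kernel $(1-\chi_\eps)K$ contributes at most $CAr\norm\xi_p$ by \eqref{eq:far}.
\end{proof}

The same splitting gives the log-Lipschitz estimate for $E=K*\rho$, in the form
\begin{equation}\label{eq:loglip}
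|E(x)-E(\tilde x)|\le C\norm\rho_{L^1\cap L^\infty}\big(|\log s||x-\tilde x|+s\big),\qquad0<s\le1/8.
\end{equation}

\subsection{Proof of the planar estimate}
Identify $\R^2$ with $\mathbb C$, so that $\overline{K(z)}=-\sigma/(2\pi z)$ up to a smooth term. The linearized force between two particles is then a multiple of $\zeta/z^2$. Along a straight encounter $\dot z=u$, one has $-z^{-2}=\frac d{dt}(uz)^{-1}$, and $(uz)^{-1}$ is locally integrable in phase space. We apply a regularized form of this identity. The error will be controlled by
\[
\psi(s,z):=\min\{|z|^{-1},\,s^2|z|^{-3}\}.
\]

\begin{lemma}\label{lem:psi}
For $d=2$ and $i=1,2$, we have $\norm{\EE'\psi(|\zeta|,X_i-X_i')}_p\le CA(\norm\xi_p+\eps)$.
\end{lemma}

\begin{proof}
By \eqref{eq:morrey} and a dyadic decomposition, $\sup_x\int\psi(s,x-y)\rho_{f_i}(y)\,dy\le C_0As$ for $s\ge\eps$. Let $g=|\xi|+\eps$. Then $\psi(|\zeta|,\cdot)\le2\psi(g,\cdot)+2\psi(g',\cdot)$, and $\EE'\psi(g,X_i-X_i')\le C_0Ag$.

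It remains to bound $F=(C_0A)^{-1}\EE'\psi(g',X_i-X_i')$. Let $\lambda>0$. The event $\{g'\le\lambda\}$, which is empty if $\lambda<\eps$, contributes at most $\lambda$ to $F$. By Fubini's theorem, the contribution of $\{g'>\lambda\}$ has expectation at most $\EE[g\one_{g>\lambda}]$. Hence
\[
\EE(F-\lambda)_+\le\EE(2g-\lambda)_+.
\]
Integrating against $p(p-1)\lambda^{p-2}d\lambda$ gives $\norm F_p\le2\norm g_p$ for $1<p<\infty$. For $p=1$ let $\lambda\to0$, and for $p=\infty$ take $\lambda=2\norm g_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
By interpolation we may assume $q\le4$. Set
\[
\gamma=1-2/q,\qquad\ell=\tfrac18M^{-1/\gamma},\qquad\chi=\chi_\ell,
\]
so that $M\ell^\gamma\le1$ and $|\log\ell|\le C\log M$. If $\ell<\eps$, then $r\le C\log M$, and Proposition \ref{prop:log} gives the claim with $N=0$. Assume therefore $\ell\ge\eps$, and write
\[
\overline{K}=-\frac\sigma{2\pi}k_0+H,\qquad k_0(z)=\frac{\chi(z)}z.
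\]
By \eqref{eq:far}, $H$ contributes at most $CA\log M\norm\xi_p$ to $\norm{\dot\eta}_p$. Since $\norm{\rho_{f_1}}_{L^{2/\gamma}}\le A$, the field of $f_1$ is H\"older continuous, and
\begin{equation}\label{eq:holder}
|\dot u|\le CA|z|^{1-\gamma}.
\end{equation}

\emph{Step 1: the pointwise identity.} Define
\[
G(z,\zeta)=\chi(z)\frac{\zeta\bar z}{|z|^2+|\zeta|^2},\qquad h(z,u)=\frac{\bar u}{|u|^2+|z|^2},\qquad D=-\chi(z)\frac\zeta{z^2}\one_{|z|>2|\zeta|},
\]
and
\[
\mathcal R=\psi(|\zeta|,z)+\psi(|\zeta|,z-\zeta)+|\zeta|(\ell+|z|)^{-2}.
\]
We claim that
\begin{equation}\label{eq:D}
|k_0(z)-k_0(z-\zeta)-D|\le C\mathcal R,\qquad|(u\cdot\nabla_z)G-uD|\le C|u|\mathcal R,
\end{equation}
where $uD$ is a complex product. If $|z|>2|\zeta|$, use
\[
\frac1z-\frac1{z-\zeta}=-\frac\zeta{z^2}+O\Big(\frac{|\zeta|^2}{|z|^3}\Big),\qquad\frac{\zeta\bar z}{|z|^2+|\zeta|^2}=\frac\zeta z-\frac\zeta z\,\frac{|\zeta|^2}{|z|^2+|\zeta|^2}.
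\]
The last term has $z$-gradient $O(|\zeta|^3|z|^{-4})$. The terms involving increments or derivatives of $\chi$ are $O(|\zeta|\ell^{-2})$, and vanish unless $|z|$ is comparable to $\ell$. If $|z|\le2|\zeta|$, then $D=0$, and
\[
|k_0(z)|+|\nabla_zG|\le C/|z|\le C\psi(|\zeta|,z),\qquad|k_0(z-\zeta)|\le9\psi(|\zeta|,z-\zeta).
\]
This proves \eqref{eq:D}.

Both $|G|/|\zeta|$ and $|\nabla_\zeta G|$ are bounded by $C\one_{|z|<\ell}/|z|$. Moreover,
\[
|h|\le\frac C{|u|+|z|},\qquad\frac{|1-uh|}{|z|^2}+\frac{|(u\cdot\nabla_z)h|}{|z|}+|\nabla_uh|\le\frac C{|u|^2+|z|^2}.
\]
By \eqref{eq:morrey}, $\int_0^Tdt/|z(t)|<\infty$ for almost every pair of characteristics. As $z$ is Lipschitz in time, it then never vanishes, and the chain rule applies:
\[
\frac d{dt}(Gh)=h\,(u\cdot\nabla_z)G+h\,(\dot\zeta\cdot\nabla_\zeta)G+G\,(u\cdot\nabla_z+\dot u\cdot\nabla_u)h.
\]
By \eqref{eq:D}, the first term equals $D-(1-uh)D+O(\mathcal R)$. Using \eqref{eq:holder} in the last term, we obtain
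\begin{equation}\label{eq:identity}
\Big|\frac d{dt}(Gh)-\big(k_0(z)-k_0(z-\zeta)\big)\Big|\le C\big(\mathcal R+k_1|\dot\zeta|+Ak_2|\zeta|\big),\qquad|Gh|\le Ck_1|\zeta|,
\end{equation}
where
\[
k_1=\frac{\one_{|z|<\ell}}{|z|(|u|+|z|)},\qquad k_2=\frac{|z|^{-\gamma}\one_{|z|<\ell}}{|u|^2+|z|^2}.
\]

\emph{Step 2: averaging.} The kernels $k_1,k_2$ are symmetric and involve only $f_1$. Let $q'\in[4/3,2)$ be the conjugate exponent of $q$. For $k_1$, use \eqref{eq:morrey} where $|u|>\sqrt A$, and H\"older's inequality in phase space where $|u|\le\sqrt A$. This gives
\[
\EE'k_1\le C\ell\sqrt A+CM(\ell\sqrt A)^\gamma\le C\sqrt A.
\]
For $k_2$, we have $\int(|u|^2+|z|^2)^{-q'}du=C|z|^{2-2q'}$ and $4/q'-2-\gamma=\gamma$. Hence
\[
\EE'k_2\le M\norm{k_2}_{L^{q'}(dz\,du)}\le CM\ell^\gamma\le C.
\]
Define $N$ by $\overline N=-\frac\sigma{2\pi}\EE'[Gh]$. Schur's test gives $\norm N_p\le C\sqrt A\norm\xi_p$. Since $\dot\zeta=\eta-\eta'$, it also gives, together with Lemma \ref{lem:psi} and \eqref{eq:logsum},
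\[
\norm{\EE'[\mathcal R+k_1|\dot\zeta|+Ak_2|\zeta|]}_p\le C\big(A\log M\norm\xi_p+\sqrt A\norm\eta_p+A\eps\big).
\]
The right-hand side is integrable in time. We may therefore integrate \eqref{eq:identity} over $[t_0,t_1]$, apply $\EE'$ and compare with \eqref{eq:eta}. This proves the proposition.
\end{proof}

\section{Stability estimates}

\subsection{The estimate in every dimension}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
The functions $x=\norm\xi_p+\delta$ and $y=\norm\eta_p$ are absolutely continuous. By Proposition \ref{prop:log}, $\dot x\le y$ and $\dot y\le CArx$. Hence $\mathcal D=\sqrt r\,wx+y$ satisfies
\[
\dot{\mathcal D}\le\Big(\sqrt r\,w+C\sqrt r\,\frac Aw+\frac{|\dot w|}w\Big)\mathcal D.
\]
Gronwall's lemma and \eqref{eq:coupling} give \eqref{eq:upper}.

Next, approximate $\sqrt A$ in $L^1$ and almost everywhere by smooth functions $w\ge1$. By dominated convergence, one of them satisfies $\int_0^t(w+A/w)\le3\int_0^t\sqrt A$. For this $w$ and large $r$, the remaining factors in \eqref{eq:upper} are at most $\delta e^{t\sqrt r}$. This gives \eqref{eq:upper2}.
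\end{proof}

\subsection{The planar estimate and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix the final time $t$, and hence $\lambda$. Let $x=\norm\xi_p+e^{-r}$ and $y=\norm{\eta-N}_p$. By Proposition \ref{prop:plane}, $\norm\eta_p\le y+C\sqrt Ax$, and
\[
\dot x\le y+C\sqrt A\,x,\qquad\dot y\le C(A\log M\,x+\sqrt A\,y).
\]
Since $\sqrt A\le\lambda+A/\lambda$, the function $\mathcal D=\lambda x+y$ satisfies $\dot{\mathcal D}\le C(\lambda+A\log M/\lambda)\mathcal D$. Thus $\mathcal D(t)\le e^{C\lambda t}\mathcal D(0)$. By \eqref{eq:coupling},
\[
\mathcal D(0)\le C\big(\lambda+\sqrt{A(0)}\big)\big(W_p(0)+e^{-r}\big),\qquad W_p(t)\le C\big(1+\sqrt{A(t)}/\lambda\big)\mathcal D(t),
\]
and \eqref{eq:plane} follows. If the density is bounded, the field is log-Lipschitz, so $f_1$ is transported by a measure-preserving flow and $\norm{f_1(t)}_{L^q}$ is constant. Taking $r=\infty$ gives \eqref{eq:lip}.
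\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
For all large $r$ and $t\ge t_0$, Theorem \ref{thm:plane} gives
\[
W_1(t)\le C_1\Theta(r)\,e^{C_1(t-t_0)\sqrt{\Theta(r)}}\big(W_1(t_0)+e^{-r}\big),
\]
with $C_1$ independent of $r$. Let $r_k=2^k$. Put $\tau_k=r_k/(4C_1\sqrt{\Theta(r_k)})$ if $2C_1\Theta(r_k)\le e^{r_k/4}$, and $\tau_k=0$ otherwise. The discarded terms are summable, so $\sum\tau_k=\infty$. In both cases, $W_1(t_0)\le e^{-r_k}$ implies $W_1\le e^{-r_{k-1}}$ on $[t_0,t_0+\tau_k]$.

Given a large $k_0$, choose $k_1$ with $\sum_{k_0<k\le k_1}\tau_k>T$. Descending from $k=k_1$, we get $W_1\le e^{-r_{k_0}}$ on $[0,T]$. Hence $f_1=f_2$.

For the last assertion, velocities change by at most $\int_0^T\norm E_{L^\infty}dt$, so $m=\int e^{c|v|}f\,dv$ is bounded in $L^1(\X)$. Splitting at $c|v|=\log(1+m)$ gives $\rho_f\le C\log^2(1+m)+\min\{1,m\}$. Since $\log(1+m)\le2r\,m^{1/(2r)}$, we get $\norm{\rho_f}_{L^r}\le Cr^2$.
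\end{proof}

\section{Optimality of the estimates}

We use the standard local theory \cite{Horst,BR,Loeper}. A bounded, compactly supported datum launches a unique solution with bounded density. This solution is transported by a measure-preserving flow, is smooth if the datum is, and continues as long as its velocity support stays bounded. By uniqueness, it inherits the symmetries of the datum.

\subsection{A packet near a hyperbolic point}
Let $S=\operatorname{diag}(1,-1,0,\dots,0)$. From now on, $u$ is a rescaled time and primes denote derivatives in $u$.

\begin{lemma}\label{lem:ode}
There is $\theta\in(0,1/10)$ with the following property. Let $\kappa>0$, and let $y(u)\in\R^d$ satisfy
\[
|y''-Sy|\le\theta(|y|+|y'|+\kappa)
\]
on an interval starting at $0$. Set $P=y_1+y_1'$ and $Z=\kappa+|(y_1-y_1',y_2,y_2',\dots,y_d,y_d')|$.
\begin{enumerate}
\item[(a)] The quantity $|y|+|y'|+\kappa$ is at most $e^{2u}$ times its initial value.
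\item[(b)] For $k\in\{1/2,2\}$, once $Z\le k|P|$ holds it remains true, and from then on $|P|'\ge0.9|P|$. If $d=2$, then $Z'\le0.1Z$ as long as $Z>|P|/2$.
\item[(c)] Suppose that $\kappa\le\theta$, and that $(y,y')(0)$ is within $\theta$ of $(e_1,0)$, or of $(\beta e_2,\pm e_1)$ with $|\beta|\le1/4$. Then $\min\{|y_1|,|y_1'|\}\ge\frac15e^{0.9u}$ for $u\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Gronwall's lemma. The equation gives
\[
|P'-P|\le C\theta(|P|+Z),\qquad Z'\le\tfrac12Z\,\one_{d\ge3}+C\theta(|P|+Z).
\]
For small $\theta$, it follows that $(k|P|-Z)'>0$ when $Z=k|P|$, and (b) follows. In (c), the solution is within $C\theta$ of $\cosh u\,e_1$, or of $\pm\sinh u\,e_1+\beta\cos u\,e_2$, on $[0,1]$. At $u=1$ we therefore have $|P|\ge2.6$ and $Z\le|P|/2$. Now apply (b), noting that $Z\le|P|/2$ implies $|y_1|,|y_1'|\ge|P|/4$.
\end{proof}

Given $\delta$ and $p$, define $n$, $\varrho$ and $m$ by
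\[
\varrho=e^{-n},\qquad m=\varrho^{100d},\qquad\delta=m^{1/p}\varrho^4.
\]
Thus $n$ is comparable to $|\log\delta|$, uniformly in $p$. Let $g$ be a smooth probability density, radial in $x$ and in $v$, supported in $\{|x|+|v|\le\varrho^6\}$ and bounded by $C\varrho^{-12d}$. The two \emph{packets} are
\[
g_1=mg,\qquad g_2=\tfrac m2\big[g(x-\varrho^4e_1,v)+g(x+\varrho^4e_1,v)\big].
\]
They are bounded by $\varrho^{80d}$. Our data will have the form $f_i(0)=F_0+g_i$, so that $W_p(0)\le\delta$.

\begin{lemma}\label{lem:packet}
Let $n$ be large, and let $\omega(t)$ satisfy $1\le\omega\le n^2$, $|\dot\omega|\le\theta\omega^2$ and $\int_0^T\omega\le n/4$. Suppose that the fields of $f_1$ and $f_2$ satisfy
\begin{equation}\label{eq:hyp}
|E_i(t,x)-\omega(t)^2Sx|\le\theta\omega(t)^2(|x|+\varrho^6)\qquad\text{for }|x|\le\varrho^2,
\end{equation}
and that the part of $f_1$ issued from $F_0$ avoids $\{|x|+|v|\le\varrho^2\}$. Then
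\[
W_p(t)\ge c\,\omega(t)\,\delta\exp\Big(0.9\int_0^t\omega\Big)\qquad\text{whenever }\int_0^t\omega\ge1.
\]
\end{lemma}

\begin{proof}
In the time $u=\int_0^t\omega$, the function $y=\pm X/\varrho^4$ satisfies the hypothesis of Lemma \ref{lem:ode} with $\kappa=\varrho^2$, as long as $|X|\le\varrho^2$. We have $e^{2u}\le\varrho^{-1/2}$. By part (a), the first packet stays in $\{|x|+|v|\le\varrho^5\}$ and the second in $\{|x|+|v|\le\varrho^3\}$. By part (c), for $u\ge1$ all particles of the second packet have speed at least $\frac15\omega\varrho^4e^{0.9u}$. They are therefore at distance at least $c\,\omega\varrho^4e^{0.9u}$ from the support of $f_1(t)$. Their total mass is $m$.
\end{proof}

\subsection{Dimension at least three}
\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Constants $C$ may now depend on $d,T,a$, and $\lesssim$ denotes an inequality up to a factor $Cn^C$. Note that $\mu\le Cn$. We write $E[F]=K*\rho_F$.

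\emph{Step 1: a background.} We need a smooth, compactly supported solution $\bar f$ on $[0,T]$, even in $(x,v)$, with $\rho_{\bar f}\le1$. It should vanish on $\{|x|\le1,|v|\le1\}$, and its field $\bar E$ should vanish for $|x|\le1/4$.

On the torus, take a radial function of $v$ supported in $2\le|v|\le3$. On $\R^d$, take a datum radial in $x$ and in $v$, bounded by $CR^{-d}$ and supported in $\{R\le|x|\le2R,\ |v|\le1\}$. While the speeds are at most $2$, its field is $O(R^{1-d})$. For large $R$ the solution therefore exists on $[0,T]$ and avoids $\{|x|\le1\}$, where its field vanishes by Newton's theorem.

\emph{Step 2: a beam.} Let $s=\varrho^{3/4}$ and $v_0=1/(100(T+1))$. Extend $a$ to a nonnegative function in $C_c^\infty(-1,T+1)$. Let $\beta$ be a smooth radial probability density supported in $v_0\le|v|\le2v_0$. Let $0\le\chi\le1$ be smooth, supported in $[\varrho,s]$ and equal to $1$ on $[2\varrho,s/2]$, with derivative $O(1/\varrho)$. Let $x^\perp$ be the projection of $x$ onto $v^\perp$, and let $\mathsf e=x^\perp/|x^\perp|$. Set
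\[
b(t,x,v)=\frac\mu8\,a\Big(t-\frac{x\cdot v}{|v|^2}\Big)\,\beta(v)\,\chi(|x^\perp|)\,\big(1+\sigma(\mathsf e_1^2-\mathsf e_2^2)\big).
\]
This is an even solution of free transport. For $t\in[0,T]$ it is supported in $\varrho\le|x|\le1/40$, its mass is $m_b\lesssim s^2$, and $|\nabla_vb|\lesssim1+|x|/\varrho$. For fixed $x$, the directions $v/|v|$ with $|x^\perp|\le s$ have measure at most $C(1+|x|/s)^{1-d}$. Hence
\begin{equation}\label{eq:rhob}
\rho_b\le\tfrac14A(t)+C\mu s.
\end{equation}

We compute $\nabla E[b](t,0)=\iint\nabla K(x)\,b\,dx\,dv$. Replacing $K$ by the Euclidean kernel and $a(\cdot)$ by $a(t)$ costs $O(\mu)$. Integrating the Euclidean kernel along the direction of $v$ gives the Coulomb kernel of $v^\perp$. So, if $\Pi$ is the projection onto $v^\perp$,
\[
\int_\R\nabla K\Big(x^\perp+l\frac v{|v|}\Big)dl=-\sigma\,\frac{\Pi-(d-1)\mathsf e\otimes\mathsf e}{|\mathbb S^{d-2}|\,|x^\perp|^{d-1}}.
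\]
It remains to integrate in $|x^\perp|$, which gives $\int\chi(l)\,dl/l=n/4+O(1)$, and to average over the orthonormal pairs $(v/|v|,\mathsf e)$. For fixed $\mathsf e$, the numerator above has average $\frac{d-2}{d-1}(I-d\,\mathsf e\otimes\mathsf e)$. The average of $(\mathsf e_1^2-\mathsf e_2^2)\,\mathsf e\otimes\mathsf e$ over the sphere is $\frac2{d(d+2)}S$. Therefore
\[
\nabla E[b](t,0)=\omega(t)^2S+O(\mu),\qquad\omega(t)^2:=\frac{d-2}{16(d-1)(d+2)}\,nA(t).
\]
Since $\rho_b\le C\mu$ is even and vanishes for $|x|<\varrho$, it follows that
\begin{equation}\label{eq:Eb}
|E[b](t,x)-\omega(t)^2Sx|\le C\mu|x|\qquad\text{for }|x|\le\varrho^2.
\end{equation}

\emph{Step 3: the nonlinear solution.} Let $F_0=(1-m_b-m)\bar f(0)+b(0)$, and let $f$ be either of the solutions with data $F_0+g_i$, with field $E$. Write $f=\bar f+G+B$, where $B$ is the part issued from $b(0)$. Then $\norm{G(0)}_{L^\infty}\lesssim s^2$. Consider the maximal time interval on which
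\begin{equation}\label{eq:boot}
\norm{E-\bar E}_{L^\infty}\le s^{1/2},\qquad|x\wedge v|\le4v_0s\quad\text{on }\operatorname{supp}B.
\end{equation}
On this interval the characteristics are within $Cs^{1/2}$ of those of $\bar E$. So all supports lie in a fixed compact set, and on $\operatorname{supp}B$ we have $|x|\le1/10$ and $v_0/2\le|v|\le3v_0$. By \eqref{eq:boot}, $\rho_B\lesssim(1+|x|/s)^{1-d}$. Since $d\ge3$,
\[
|E[B]|\lesssim s(1+|x|/s)^{2-d}\le\frac{s^2}{s+|x|},\qquad\norm{E[B]}_{L^{2d}}\lesssim s^{3/2}.
\]
The function $G$ solves
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)G=-(E[G]+E[B])\cdot\nabla_v\bar f,
\]
and $\norm{E[G]}_{L^\infty}\le C\norm G_{L^{2d}}$ with $C$ independent of $n$ and $\mu$. Gronwall's lemma in $L^{2d}$ gives $\norm{E[G]}_{L^\infty}\lesssim s^{3/2}$. Consequently $\norm{E-\bar E}_{L^\infty}\lesssim s$ and $\norm G_{L^\infty}\lesssim s$. Moreover,
\[
|E|\lesssim s,\qquad|x||E|\lesssim s^{3/2}\qquad\text{for }|x|\le1/10.
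\]
Since $\frac d{dt}(X\wedge V)=X\wedge E$, and initially $|x\wedge v|\le2v_0s$ on $\operatorname{supp}B$, both bounds in \eqref{eq:boot} are improved. They therefore hold on $[0,T]$.

Finally, $B-b$ solves the same transport equation with zero datum and source $-E\cdot\nabla_vb$. Thus
\[
\norm{B-b}_{L^\infty}\lesssim s+s^{3/2}/\varrho\lesssim\varrho^{1/8}.
\]

\emph{Step 4: conclusion.} The density $\rho_f-\rho_{\bar f}-\rho_b$ is even and $\lesssim\varrho^{1/8}$ in $L^1\cap L^\infty$. By \eqref{eq:rhob}, $\rho_f\le1+A/4+o(1)\le A$. By \eqref{eq:loglip} at scale $\varrho^6$, the field of this error is at most $|x|+\varrho^6$. With \eqref{eq:Eb}, this gives \eqref{eq:hyp} for large $n$.

We have $|\dot\omega|\le C\omega\le\theta\omega^2$, and $\int_0^T\omega\le n/4$ if $c$ is small. The beam and the background stay at a fixed distance from the origin of phase space. Lemma \ref{lem:packet} now gives \eqref{eq:lower}.
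\end{proof}

\subsection{Dimension two}
The factor $d-2$ above reflects the cancellation behind Proposition \ref{prop:plane}. In the plane we use slow particles instead, which are deflected by the field that they help to create.

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Call a function \emph{symmetric} if it is invariant under the reflections in both coordinate axes. For a symmetric density define, in complex notation,
\[
Q_\rho(s)=\frac\sigma{2\pi}\int_{s<|x|<1/4}\frac{\rho(x)}{x^2}\,dx\in\R.
\]
Up to $O(1)$, the matrix $Q_\rho(s)S$ is the gradient at $0$ of the field generated by the mass in $|x|>s$.

Let $s_j=e^{-j}$ and $\vartheta=\theta/4$. We shall fix, in this order, a constant $A\ge4$, a large integer $j_0$ and a small $T\le1$, all independent of $n$. Let $\mathcal K$ be the set of curves $\rho(t)$, $t\in[0,T]$, of symmetric probability densities supported in $|x|\le1$, which are $2$-Lipschitz for $W_1$ and satisfy
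\begin{equation}\label{eq:K}
\rho\le A,\qquad|Q_{\rho(t)}(s_j)-j|\le\vartheta j\quad\text{for all integers }j_0<j\le n.
\end{equation}
This set is convex, and compact for uniform convergence in $W_1$. It contains the stationary density $\rho_*$ equal to $2(1+\sigma\cos(2\arg x))$ for $|x|<1/8$, with the remaining mass spread uniformly on $1/4<|x|<1/2$. Indeed, $Q_{\rho_*}(s_j)=j+O(1)$. We extend each $\rho\in\mathcal K$ by constants in time outside $[0,T]$, and denote its field by $E$ and its flow by $\Phi(t,\tau)$.

\emph{Step 1: the field at scale $s_j$.} Let $\kappa=\exp(-j^{3/4})$ and $R=s_j/\kappa$. On $|x|\le R$, the mass outside $|x|\le2R$ generates a field with gradient
\[
Q_\rho(2R)S+O(A)=Q_\rho(s_j)S+O(Aj^{3/4}).
\]
Cutting off the kernel at scale $\kappa s_j$, as for \eqref{eq:loglip}, shows that the field of the remaining mass has increments at most $CA(j^{3/4}|x-\tilde x|+\kappa s_j)$. In the variables $y=x/s_j$ and $u=\sqrt j\,t$, the characteristics thus solve $y''=F(u,y)$, where $F(u,0)=0$ and
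\begin{equation}\label{eq:F}
|F(u,y)-F(u,\tilde y)-\nu(u)S(y-\tilde y)|\le CAj^{-1/4}(|y-\tilde y|+\kappa),\qquad|\nu-1|\le\vartheta,
\end{equation}
for $|y|,|\tilde y|\le1/\kappa$. If $j_0$ is large in terms of $A$, Lemma \ref{lem:ode} applies to these characteristics and to their differences.

\emph{Step 2: a reference orbit.} Let $y(u;\tau)$ solve the linear equation $y''=\nu Sy$, with data at time $\tau$ equal to
\[
(e_1,0)\quad\text{if }\sigma=1,\qquad(e_2,\alpha e_1)\quad\text{if }\sigma=-1.
\]
We claim that, for suitable absolute constants $\alpha\ge4$ and $J>0$, and for all $u$ and $\nu$,
\begin{equation}\label{eq:J}
\Big|\frac\sigma J\int_\R\re\,y(u;\tau)^{-2}\,d\tau-1\Big|\le0.7\,\vartheta.
\end{equation}
The factor $0.7<1$ is what will allow us to recover \eqref{eq:K}. Put $\lambda_\pm=\sqrt{1\pm\vartheta}$ and $l=u-\tau$.

If $\sigma=1$, then $y$ is real and $\cosh(\lambda_-l)\le y\le\cosh(\lambda_+l)$ by comparison. The integral lies in $[2/\lambda_+,2/\lambda_-]$, and we take $J=2$.

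If $\sigma=-1$, write $y=\alpha\phi+i\psi$. Then $|\phi|$ lies between the two functions $\sinh(\lambda_\pm|l|)/\lambda_\pm$. For $|l|\le1$ we have $\phi=l+O(|l|^3)$, $\psi=1+O(l^2)$ and $\psi\ge1/2$. Since $\int_\R(l+i/\alpha)^{-2}dl=0$,
\[
-\alpha^2\int_\R\re\,y^{-2}\,d\tau=\int_\R\re\big[(l+i/\alpha)^{-2}-(\phi+i\psi/\alpha)^{-2}\big]\,d\tau.
\]
The last integrand is bounded by $C\min\{1,l^{-2}\}$. As $\alpha\to\infty$, the integral therefore converges, uniformly in $\nu$ and $u$, to $\int(l^{-2}-\phi^{-2})\,d\tau$. This limit lies in $[2\lambda_-,2\lambda_+]$, because $\int_\R(l^{-2}-\lambda^2\sinh^{-2}(\lambda l))\,dl=2\lambda$. We fix $\alpha$ large and take $J=2/\alpha^2$.

\emph{Step 3: nearby orbits.} Let $\mathcal B$ be a small ball in phase space around the datum of Step 2. Consider the characteristics $y(u;\tau)$ of $F$ that start in $\mathcal B$ at a time $\tau\in[-\sqrt j,2\sqrt j]$, for $u\in[0,\sqrt j]$. If $j_0$ is large in terms of $A$, the following properties hold, and the radius of $\mathcal B$ and all constants are absolute.
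\begin{enumerate}
\item[(i)] $ce^{0.9|l|}\le|y|$ and $|y|+|y'|\le Ce^{2|l|}$.
\item[(ii)] For each starting point, \eqref{eq:J} holds with $0.8\,\vartheta$ on the right, the integral being taken over $[-\sqrt j,2\sqrt j]$.
\item[(iii)] Given $u$, $\tau$ and a position, the velocities of the characteristics that reach this position at time $u$ form a set of area at most $Ce^{-0.8|l|}$.
\end{enumerate}

The upper bound in (i) is Lemma \ref{lem:ode}(a); it ensures that $|y|\le1/\kappa$. The lower bound for $|l|\ge1$ is Lemma \ref{lem:ode}(c), applied forward or backward in time, to $y$ if $\sigma=1$ and to $y/\alpha$ if $\sigma=-1$. For $|l|\le1$ it follows from closeness to the reference orbit, which has modulus at least $1/2$.

By (i), which also holds for the reference orbit, large values of $|l|$ contribute arbitrarily little to the integrals. For bounded $|l|$, by \eqref{eq:F}, the orbit is arbitrarily close to the reference orbit when $\mathcal B$ is small and $j_0$ is large. This gives (ii).

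For (iii), assume $l\ge0$, the other case being symmetric. Let $\Delta$ be the difference of two such characteristics, so that $\Delta(u)=0$. Apply Lemma \ref{lem:ode}(b) to $\Delta$. At time $u$ we have $Z>|P|$, so $Z\le|P|/2$ cannot have held earlier. Hence $|\Delta_2'(u)|\le Z(u)\le Ce^{0.1l}$. If moreover $\Delta_2'(u)=0$ and $|\Delta_1'(u)|\ge\kappa$, then the time-reversed difference starts with $Z\le2|P|$. It follows that $|\Delta_1'(u)|e^{0.9l}\le C$. Since $\kappa\le e^{-l}$, (iii) follows from Fubini's theorem.

\emph{Step 4: a fixed point.} Let $\varphi_j$ be the uniform probability density on the ball concentric with $\mathcal B$ and of half its radius, written in the original variables and averaged over the reflections. For $j_0<j\le n$ define
\[
h_j(t)=\frac{2\pi}J\,s_j^2\sqrt j\int_{-1}^2\Phi(t,\tau)_\#\varphi_j\,d\tau.
\]
By (i) and (iii), and by (ii), respectively,
\begin{equation}\label{eq:hj}
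\rho_{h_j}\le C\Big(1+\frac{|x|}{s_j}\Big)^{-0.4}\one_{|x|\ge cs_j},\qquad|Q_{\rho_{h_j}}(0)-1|\le0.8\,\vartheta.
\end{equation}
The first bound uses only the supremum of $\Phi(t,\tau)_\#\varphi_j$ and the fact that it is supported in the images of $\mathcal B$ and its reflections. It shows that $\sum_j\rho_{h_j}\le C$.

The total mass $m_*$ of the $h_j$ does not depend on $\rho$, and $m_*\le1/j_0$. Let $h_0$ be transported by $\Phi$ from a datum of mass $1-m_*$ proportional to $\rho_*(x)\one_{|x|>s_{j_0}}\one_{|v|\le1}$. If $T$ is small in terms of $A$ and $j_0$, its speeds stay below $2$ and its particles move by less than $s_{j_0}^3$. Then $\rho_{h_0}\le C$, and $Q_{\rho_{h_0}}(s)=j_0+O(1)$ for $s\le s_{j_0}$.

Set $h=h_0+\sum_jh_j$. None of the constants in these density bounds depends on $A$. We fix $A$ larger than their sum plus one, allowing speeds up to $3$ for $h_0$. For $j_0<k\le n$, by \eqref{eq:hj}, the mass of the $h_j$ with $j\le k$ inside $|x|\le s_k$, and that of the $h_j$ with $j>k$ outside, contribute $O(1)$ in total to the integrals defining $Q$. Hence
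\[
|Q_{\rho_h}(s_k)-k|\le0.8\,\vartheta k+C\le\vartheta k
\]
for large $j_0$. All speeds are at most $2$, so $\rho\mapsto\rho_h$ maps $\mathcal K$ into itself.

For probability densities bounded by $A$, cutting off the kernel at scale $W_1^{1/3}$ gives
\begin{equation}\label{eq:W1E}
\norm{K*\rho-K*\tilde\rho}_{L^\infty}\le CA\,W_1(\rho,\tilde\rho)^{1/3}.
\end{equation}
With \eqref{eq:loglip}, this shows that the flow, and hence $\rho_h$, depends continuously on $\rho$. Schauder's theorem gives a fixed point. The corresponding $h$ is a weak solution of \eqref{eq:VP}.

By Minkowski's inequality, $\norm{h_j}_{L^q}\le Cs_j^2\sqrt j\,(js_j^4)^{1/q-1}$. The sum over $j$ is bounded for $q<2$, at most $Cn$ for $q=2$, and at most $Ce^{2n}$ for $q=\infty$.

\emph{Step 5: adding the packets.} Let $F_0=h(0)-\frac m{1-m_*}h_0(0)$, and let $f_i$ be the solutions with data $F_0+g_i$. They satisfy the $L^q$ bounds of the theorem. Consider the maximal interval on which $\norm{E_i-E}_{L^\infty}\le\varrho^{20}$, and let $\Phi_i$ be the flow of $E_i$.

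Use \eqref{eq:loglip} at scale $\varrho^{20}$ and the weighted Gronwall argument of Theorem \ref{thm:upper}. Errors are amplified by at most $e^{C\sqrt n}$. So $\Phi_i(t,0)$ is within $\varrho^{19}$ of $\Phi(t,0)$, and $\Phi(\tau,t)\Phi_i(t,0)\Phi(0,\tau)$ is within $\varrho^{18}$ of the identity. The mass issued from $\varphi_j$ at time $\tau$ therefore still lies in the images under $\Phi(t,\tau)$ of $\mathcal B$ and its reflections. The first bound in \eqref{eq:hj} persists, and $\rho_{f_i}\le A$.

Since $W_1(h(0),f_i(0))\le Cm$, Theorem \ref{thm:upper} gives $W_1(h(t),f_i(t))\le m^{1/2}=\varrho^{100}$. By \eqref{eq:W1E}, $\norm{E_i-E}_{L^\infty}\le C\varrho^{33}$. Thus the interval is all of $[0,T]$.

The part of $f_i$ issued from $F_0$ stays in $|x|\ge c\varrho$, and its characteristics are within $\varrho^{19}$ of those of $h$. By \eqref{eq:K}, its field on $|x|\le\varrho^2$ is $\tilde Q(t)Sx+O(|x|)$, with $|\tilde Q-n|\le\vartheta n+C$. The packet is bounded by $\varrho^{160}$ and has bounded speeds, so its field is at most $\varrho^7$. Hence \eqref{eq:hyp} holds with $\omega=\sqrt n$, and Lemma \ref{lem:packet} gives \eqref{eq:lower}.
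\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L. Ambrosio and G. Crippa, \emph{Continuity equations and ODE flows with non-smooth velocity}, Proc. Roy. Soc. Edinburgh Sect. A 144 (2014), 1191--1244.
\bibitem{BC} H. Bahouri and J.-Y. Chemin, \emph{\'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides}, Arch. Ration. Mech. Anal. 127 (1994), 159--181.
\bibitem{BR} J. Batt and G. Rein, \emph{Global classical solutions of the periodic Vlasov-Poisson system in three dimensions}, C. R. Acad. Sci. Paris S\'er. I 313 (1991), 411--416.
\bibitem{CISS} G. Crippa, M. Inversi, C. Saffirio and G. Stefani, \emph{Existence and stability of weak solutions of the Vlasov-Poisson system in localized Yudovich spaces}, Nonlinearity 37 (2024), 095015.
\bibitem{Dob} R. L. Dobrushin, \emph{Vlasov equations}, Funct. Anal. Appl. 13 (1979), 115--123.
\bibitem{Hauray} M. Hauray, \emph{Mean field limit for the one dimensional Vlasov-Poisson equation}, S\'eminaire Laurent Schwartz, 2012--2013, Exp. XXI.
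\bibitem{HM} T. Holding and E. Miot, \emph{Uniqueness and stability for the Vlasov-Poisson system with spatial density in Orlicz spaces}, Contemp. Math. 710 (2018), 145--162.
\bibitem{Horst} E. Horst, \emph{On the classical solutions of the initial value problem for the unmodified non-linear Vlasov equation I}, Math. Methods Appl. Sci. 3 (1981), 229--248.
\bibitem{HWX} F. Huang, J. Wu and H. Xiong, \emph{Sharp nonuniqueness for the three-dimensional Vlasov-Poisson system}, arXiv:2612.09784.
\bibitem{Iac} M. Iacobelli, \emph{A new perspective on Wasserstein distances for kinetic problems}, Arch. Ration. Mech. Anal. 244 (2022), 27--50.
\bibitem{IJ} M. Iacobelli and J. Junn\'e, \emph{Stability estimates for the Vlasov-Poisson system in $p$-kinetic Wasserstein distances}, Bull. Lond. Math. Soc. 56 (2024), 2250--2267; arXiv:2212.09293.
\bibitem{JR} J. Junn\'e and A. Rege, \emph{Stability estimates in kinetic Wasserstein distances for the Vlasov-Poisson system with Yudovich density}, arXiv:2503.07122.
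\bibitem{LP} D. Lazarovici and P. Pickl, \emph{A mean field limit for the Vlasov-Poisson system}, Arch. Ration. Mech. Anal. 225 (2017), 1201--1231.
\bibitem{Loeper} G. Loeper, \emph{Uniqueness of the solution to the Vlasov-Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006), 68--79.
\bibitem{Miot} E. Miot, \emph{A uniqueness criterion for unbounded solutions to the Vlasov-Poisson system}, Comm. Math. Phys. 346 (2016), 469--482.
\bibitem{Pfaff} K. Pfaffelmoser, \emph{Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data}, J. Differential Equations 95 (1992), 281--303.
\bibitem{Shatah} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. 38 (1985), 685--696.
\end{thebibliography}

\end{document}
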